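\documentclass[a4paper,oneside,fleqn,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newcommand\ox{\otimes}
\newcommand\field{\Bbbk}
\newcommand\fa{\mathfrak{a}}
\newcommand\cP{\mathcal{P}}
\newcommand\cV{\mathcal{V}}
\newcommand\cU{\mathcal{U}}
\newcommand\ev{\mathrm{ev}}
\DeclareMathOperator\Hy{H}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Ima{Im}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\diag{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand\thethmx{\Alph{thmx}}

\title{Gerstenhaber structure and formality for the Hochschild complex\\ of the super Jordan plane}
\author{Claude}
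\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reca and Solotar showed that, in characteristic zero, the first Hochschild cohomology space of the super Jordan plane $A$ is a subalgebra of the Virasoro algebra, and they computed its action on the higher cohomology. We determine the whole Gerstenhaber algebra $\Hy^\bullet(A,A)$ over every field of characteristic different from $2$, in terms of polyvector fields on a plane. In characteristic zero we prove that the Hochschild complex of $A$ is formal as a differential graded Lie algebra, and we classify the formal deformations of $A$. We also prove that this complex is not formal as an associative algebra.
\end{abstract}

\section{Introduction}

The cup product and the bracket on Hochschild cohomology come from operations on cochains, and the cochains usually remember more than the cohomology does. We study both levels for the super Jordan plane
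\[
A=\field\langle x,y\rangle/(x^2,\ y^2x-xy^2-xyx).
\]
The answer involves the Gerstenhaber algebra
\[
T=\field[w,u]\ox\Lambda(\partial,E),\qquad [\partial,w]=1,\quad [E,u]=-2u,
\]
where $w,\partial,E,u$ have degrees $0,1,1,2$ and the other brackets of generators vanish. Thus $T$ consists of polyvector fields on the $(w,u)$-plane, with $\partial=\partial/\partial w$ and $E=-2u\,\partial/\partial u$. The elements
\[
\ell_n=2w^{n+1}\partial+(2n+1)w^nE,\qquad n\geq0,
\]
satisfy $[\ell_m,\ell_n]=2(n-m)\ell_{m+n}$, so
\[
G=\field\oplus\langle \ell_n:n\geq0\rangle\oplus T^{\geq2}
\]
is a Gerstenhaber subalgebra of $T$. There are three main results.

\begin{thmx}\label{A}
In characteristic zero, $\Hy^\bullet(A,A)$ is isomorphic as a Gerstenhaber algebra to $G\oplus\field c$, where $c$ has degree one, $c\,G^{\geq1}=0$ and $[c,-]=0$. In odd characteristic it is an explicit subalgebra of the product of $T$ and the algebra of polyvector fields on the center of $A$; see Theorem \ref{charp}.
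\end{thmx}

\begin{thmx}\label{B}
In characteristic zero, the Hochschild complex $C^\bullet(A,A)[1]$ is formal as a dg Lie algebra: it is $L_\infty$-quasi-isomorphic to $(G\oplus\field c)[1]$ with zero differential.
\end{thmx}

\begin{thmx}\label{C}
In every characteristic different from $2$, the Hochschild complex $C^\bullet(A,A)$ with the cup product is not formal as a dg associative algebra.
\end{thmx}

Theorem \ref{B} gives a classification of all formal deformations of $A$ (Corollary \ref{deformations}). They fall into two families, which meet only at the trivial deformation. Theorem \ref{C} shows that Theorem \ref{B} cannot be strengthened to a formality statement for the bracket and the product together.

We now place these results among earlier ones. The algebra $A$ appears in the classification of Nichols algebras of finite Gelfand--Kirillov dimension \cite{AAH}. Over an algebraically closed field of characteristic zero, Reca and Solotar \cite{RS} computed the spaces $\Hy^n(A,A)$, the cup product, and the brackets $[\Hy^1(A,A),\Hy^n(A,A)]$. Their first main theorem identifies $\Hy^1(A,A)$ with the Cartan subalgebra plus the positive part of the Virasoro algebra; this is the degree one part of Theorem \ref{A}. Brackets between two classes of degree at least $2$, positive characteristic and formality are not treated there. They also ask whether the relation with the Virasoro algebra is intrinsic, and Remark \ref{intrinsic} gives an answer. From \cite{RS} our proofs use only the minimal resolution.

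The Jordan plane was found inside $A$ in \cite{ABDF}. The center of $A$ in odd characteristic is due to Andruskiewitsch and Dumas \cite{AD}, and Lu \cite{Lu} proved that a localization of $A$ is a matrix algebra over a localized Weyl algebra. Our Lemma \ref{matrix} is a version of Lu's result that describes $A$ itself. For the derivations and the Hochschild cohomology of the ordinary Jordan plane, see \cite{BLO,LS}. The proof of Theorem \ref{B} starts from Kontsevich's formality theorem \cite{K}, which replaces the Hochschild complex of a quantization by a Poisson complex. Such a complex need not be formal. Lie formality fails for several enveloping algebras \cite{BEGM}, and it fails for the subalgebra $\field[x]/(x^2)$ of $A$ \cite{W}.

The article is organized as follows. In Section \ref{resolution} we write $A$ as an algebra of matrices and adapt its resolution to a commutative subalgebra $B$. In Section \ref{high} we show that $A$ and $B$ have the same cohomology in degrees at least $3$. Section \ref{derivations} deals with derivations, and Section \ref{gerstenhaber} completes the proof of Theorem \ref{A}. Section \ref{modules} describes the action of $\Hy^1(A,A)$. Theorems \ref{B} and \ref{C} are proved in Sections \ref{formality} and \ref{massey}.

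Throughout, $\field$ is a field of characteristic $p\neq2$, with $p=0$ allowed. Characteristic $2$ is not treated. We write $\Hy^n$ for $\Hy^n(A,A)$. The grading with $\deg x=\deg y=1$, and the gradings it induces, are called \emph{internal}.

\section{Projective resolution}\label{resolution}

Let $D=\field\langle v,t^{\pm1}\rangle/(tv-vt-1)$ and $z=t^{-1}$, so that $vz-zv=z^2$. The monomials $v^it^j$ with $i\geq0$ and $j\in\mathbb Z$ form a basis of $D$. Those with $j\leq0$ span the Jordan plane $J$. We have $zJ=Jz$ and $J/zJ=\field[v]$, and conjugation by $z$ preserves $J$ and is trivial modulo $zJ$. We write $\equiv$ for congruence modulo $zJ$. We grade $M_2(D)$ by $\deg v=\deg z=2$ and $\deg e_{12}=-\deg e_{21}=1$.

\begin{lemma}\label{matrix}
The assignment $x\mapsto ze_{21}$, $y\mapsto e_{12}+ve_{21}$ is a graded isomorphism
\[
A\cong\{m\in M_2(J): m_{11}\equiv m_{22},\ m_{21}\equiv vm_{12}\}.
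\]
\end{lemma}
\begin{proof}
These matrices satisfy $x^2=0$, $y^2=v$, $xy=ze_{22}$, $yx=ze_{11}$ and $y^2x-xy^2=z^2e_{21}=xyx$. The right hand side is the free left $J$-module on $1,x,y,xy$. Since $v=y^2$ and $z=xy+yx$, the map is onto. The target has Hilbert series $(1+q)^2/(1-q^2)^2=(1-q)^{-2}$. The algebra $A$ is spanned by the words $x^i(yx)^jy^k$ with $i\leq1$, which have the same generating series. Hence the map is injective.
\end{proof}

We identify $A$ with its image. It contains the ideal $\fa=M_2(zJ)$, and $A/\fa=\field[y]$ is commutative. The element $z$ is regular and normal, and $A[z^{-1}]=M_2(D)$. The center of $A$ is therefore the intersection of $J$ with the center of $D$:
\[
Z=\Hy^0=\field\ \text{ if }p=0,\qquad Z=\Hy^0=\field[\zeta,\nu]\ \text{ with }\zeta=z^p,\ \nu=v^p\ \text{ if }p>0.
\]
Put
\[
w=y^2+yx=\diag(z^{-1}vz,\,v).
\]
Modulo $x^2=0$, the cubic relation of $A$ says that $w$ commutes with $x$. These two elements generate a commutative subalgebra $B\cong\field[w,x]/(x^2)$. The tensor product of the standard bimodule resolutions of $\field[x]/(x^2)$ and $\field[w]$ is a free resolution $P^B$ of $B$. It has generators $X_n$ ($n\geq0$) and $R_n$ ($n\geq1$) in homological degree $n$, and, with $R_0=0$,
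\begin{equation}\label{res}
dX_{n+1}=xX_n+(-1)^{n+1}X_nx,\qquad dR_{n+1}=wX_n-X_nw-xR_n+(-1)^{n+1}R_nx.
\end{equation}

Let $P$ be the minimal bimodule resolution of $A$ from \cite[Section 2]{RS}. It is obtained from \cite[Theorem 4.1]{CS}, and its construction is valid over any field. Its free generators are $X_n=1\ox x^n\ox1$ for $n\geq1$, $X_0=1\ox1$, $Y=1\ox y\ox1$ in degree $1$, and $F_n=1\ox y^2x^{n-1}\ox1$ in degree $n\geq2$. The differential is as in \eqref{res} on the $X_n$, and
\begin{align*}
dY&=yX_0-X_0y,\\
dF_2&=(y^2-xy)X_1-X_1w+yYx+Yyx-xyY-xY(y+x),\\
dF_{n+1}&=(y^2-xy)X_n-X_nw-xF_n+(-1)^{n+1}F_nx\qquad(n\geq2).
\end{align*}

\begin{proposition}\label{restriction}
The restriction $r:\Hy^n(A,A)\to\Hy^n(B,A)$ is bijective for $n\geq3$ and surjective for $n=2$.
\end{proposition}
\begin{proof}
In $P$ set $R_1=yY+Y(y+x)+yX_1$ and $R_n=F_n+yX_n$ for $n\geq2$. Substitution shows that \eqref{res} holds. We obtain a chain map $A\ox_BP^B\ox_BA\to P$ that induces $r$ and is an isomorphism in every degree except $1$.
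\end{proof}

\section{Hochschild cohomology in high degrees}\label{high}

Let $M$ be a $B$-bimodule and put $d_\pm m=xm\pm mx$. By \eqref{res}, an $n$-cochain on $P^B$ is a pair $(\alpha,\beta)$ of elements of $M$, its values on $X_n$ and $R_n$, and
\begin{equation}\label{cochains}
d(\alpha,\beta)=(d_-\alpha,\ [w,\alpha]-d_+\beta)\ \ (n\text{ even}),\qquad
d(\alpha,\beta)=(d_+\alpha,\ [w,\alpha]-d_-\beta)\ \ (n\text{ odd}).
\end{equation}

\begin{lemma}\label{tate}
For $M=A$ we have
\begin{align*}
\Ker d_-&=\{m: m_{12}=0,\ m_{21}\in zJ,\ m_{22}\in J,\ m_{11}=z^{-1}m_{22}z\},\\
\Ker d_+&=\{m: m_{12}=0,\ m_{21}\in zJ,\ m_{22}\in zJ,\ m_{11}=-z^{-1}m_{22}z\},\\
\Ima d_+&=\Ker d_-\cap\fa,\qquad \Ima d_-=\{m\in\Ker d_+: m_{21}\in z^2J\}.
\end{align*}
Moreover, $\Hy^n(B,B)\to\Hy^n(B,A)$ is bijective for $n\geq2$.
\end{lemma}
\begin{proof}
The four equalities follow from Lemma \ref{matrix}, the invertibility of $2$, and the formula
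\[
d_\pm m=\begin{pmatrix}\pm m_{12}z&0\\ zm_{11}\pm m_{22}z&zm_{12}\end{pmatrix}.
\]
They give $\Ker d_-/\Ima d_+\cong\field[w]$ and $\Ker d_+/\Ima d_-\cong\field[w]x$, exactly as for $M=B$. These quotients are the groups $\Hy^n(\field[x]/(x^2),M)$ for $n\geq1$. The complex \eqref{cochains} is, up to a shift, the cone of $\ad w$ acting on the complex that computes those groups. The five lemma finishes the proof.
\end{proof}

Regard $\partial=\partial/\partial w$ and $E=x\,\partial/\partial x$ as derivations of $B$. Let $u$ be the normalized $\field[w]$-bilinear $2$-cocycle with $u(x,x)=1$, which is tangent to the deformation $x^2=\hbar$. These cocycles have the brackets prescribed in the Introduction, so we get a morphism of Gerstenhaber algebras $T\to\Hy^\bullet(B,B)$. The internal degrees of $w,\partial,E,u$ are $2,-2,0,-2$. Since $\Hy^\bullet(\field[x]/(x^2),\field[x]/(x^2))=\field[u]\ox\Lambda(E)\oplus\field x$, the K\"unneth formula shows that this morphism is bijective in degrees at least $2$. So is the composite $\iota:T\to\Hy^\bullet(B,A)$, by Lemma \ref{tate}. Up to sign, multiplication by $u$ sends a cocycle $(\alpha,\beta)$ to the same pair placed two degrees higher.

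Choose $U\in\Hy^2$ with $r(U)=\iota(u)$ and define
\[
\rho:\Hy^\bullet\to T[u^{-1}],\qquad \rho(\varphi)=u^{-1}\,\iota^{-1}r(\varphi U).
\]

\begin{theorem}\label{rho}
The map $\rho$ is a morphism of Gerstenhaber algebras. It maps $\Hy^n$ bijectively onto $T^n$ for $n\geq3$, and it maps $\Hy^2$ onto $T^2$.
\end{theorem}
\begin{proof}
The maps $r$ and $\iota$ are multiplicative, hence so is $\rho$, and $\rho=\iota^{-1}r$ in degrees at least $2$. Proposition \ref{restriction} gives the second assertion.

Restriction of bar cochains $C^\bullet(A,A)\to C^\bullet(B,A)$ is surjective. A class $\varphi$ of degree at least $2$ therefore has a representative whose restriction to $B$ takes values in $B$ and represents $\rho(\varphi)$. The Gerstenhaber bracket of two such cochains restricts to the bracket of their restrictions. Thus $\rho[\varphi,\psi]-[\rho\varphi,\rho\psi]$ vanishes when both classes have degree at least $2$. This difference is a derivation along $\rho$ in each variable. Since $\rho(U)=u$ is invertible, applying it to $\varphi U$, and then to $\psi U$, shows that it always vanishes.
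\end{proof}

In low degrees we evaluate $\rho$ as follows.

\begin{lemma}\label{low}
\begin{enumerate}[(i)]
\item Let $\delta\in\Der A$ and $f,g\in\field[w]$. If $\delta(x)-gx\in z^2Je_{21}$ and $\delta(w)-f\in\fa$, then $\rho(\delta)=f\partial+gE$.
\item If $p>0$, then $\rho(\nu)=w^p$ and $\rho(\zeta)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The derivation $\delta'=\delta|_B-f\partial-gE:B\to A$ sends $x$ into $\Ima d_-$. Inner derivations take values in $\fa$, so after subtracting one we may assume that $\delta'(x)=0$ and $\delta'(w)\in\fa$. Then $\delta'(w)\in\Ker d_-\cap\fa=\Ima d_+$. Hence the $3$-cocycle $(0,\delta'(w))$, which represents $\pm u\delta'$, is a coboundary.

(ii) As $v^p$ is central in $D$, we have $w^p=v^p$. For $m=z^{p-1}e_{12}\in A$ we have $d_+m=z^p$ and $[w,m]=pz^pe_{12}=0$. So the $2$-cocycle $(\zeta,0)$ is the coboundary of $(m,0)$.
\end{proof}

\section{$\Hy^1(A,A)$ as a Lie algebra}\label{derivations}

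Consider the following derivations of $A$, the last one for $p>0$ only:
\begin{align*}
s_n(x)&=(2n+1)xy^{2n},& c(x)&=0,& c'(x)&=xy^{2p-1}x,\\
s_n(y)&=y^{2n+1},& c(y)&=x,& c'(y)&=0.
\end{align*}
The derivations $s_n$ and $c$ are those of \cite{RS}. In terms of Lemma \ref{matrix},
\begin{equation}\label{sn}
s_n=\ad(2v^{n+1}t+v^ne_{11}),
\end{equation}
while $c$ and $c'$ act entrywise through the derivations $(v,t)\mapsto(z,0)$ and $(v,t)\mapsto(0,-v^{p-1})$ of $D$. Lemma \ref{low} gives
\begin{equation}\label{rhos}
\rho(s_n)=\ell_n,\qquad\rho(c)=\rho(c')=0.
\end{equation}

\begin{proposition}\label{H1}
The space $\Hy^1$ is the direct sum of the space with basis $\{s_n\}_{n\geq0}$ and a free $Z$-module. The latter has basis $\{c\}$ if $p=0$, and $\{c,c'\}$ if $p>0$.
\end{proposition}
\begin{proof}
A derivation $\delta$ of $A$ extends to $M_2(D)$. There it is the sum of an inner derivation and a derivation of $D$ acting entrywise. We treat odd and even internal degrees separately.

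If $\delta$ is odd, then $\delta=\ad m$ with $m=\alpha e_{12}+\beta e_{21}$, and
\[
\delta(x)=\diag(\alpha z,-z\alpha),\qquad\delta(y)=\diag(\alpha v-\beta,\ \beta-v\alpha).
\]
The first matrix lies in $A$ only if $\alpha z\in J$ and $\alpha z\equiv-z\alpha\equiv-\alpha z$, which forces $\alpha\in J$. The second then gives $\beta\in J$ and $\beta\equiv v\alpha$. So $m\in A$ and $\delta$ is inner.

If $\delta$ is even, then $\delta=\delta_0+\ad(Fe_{22})$ for unique $\delta_0\in\Der D$ and $F\in D$, and
\[
\delta(x)=(\delta_0(z)+Fz)e_{21},\qquad\delta(y)=-Fe_{12}+(\delta_0(v)+Fv)e_{21}.
\]
Such a derivation preserves $A$ exactly when $F\in J$, $\delta_0(z)\in zJ$ and $\delta_0(v)+2vF\in zJ$. Thus $\delta_0$ determines $F$ modulo $zJ$. The derivation is inner in $A$ exactly when $\delta_0\in\ad J$ and $F\in zJ$. Therefore
\[
\Hy^1\cong\{\delta_0\in\Der D:\ \delta_0(t)\in Jt,\ \delta_0(v)\in vJ+zJ\}/\ad J.
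\]

Identify $D$ with $\field[v,t^{\pm1}]$ as a vector space, using the basis $v^it^j$. Then $[t,-]=\partial/\partial v$ and $[-,v]=\partial/\partial t$. So $\delta_0\mapsto\delta_0(v)\,dt-\delta_0(t)\,dv$ identifies $\Der D$ with the closed $1$-forms, and it sends $\ad\gamma$ to $d\gamma$. Give $t$ and $dt$ weight one. The forms that satisfy our two conditions have weights at most one. Those of weight one are the forms $d(\xi(v)t)$ with $\xi(0)=0$, and by \eqref{sn} they account for the $s_n$. The others contribute the first cohomology of the complex
\[
\bigl(\field[v]\to\field[v]\,dv\bigr)\ox\bigl(\field[z]\to\field[z]\,dt/t\bigr).
\]
This is free over $Z$ on $dt/t$ if $p=0$, and on $dt/t$ and $v^{p-1}dv$ if $p>0$. These two forms correspond to $c$ and $c'$.
\end{proof}

\begin{remark}\label{intrinsic}
View $\field[y]$ as a free module over $\field[v]$, where $v=y^2$, with ordered basis $(y,1)$, and let $t$ act as $d/dv$. Multiplication by $y$ has the matrix of Lemma \ref{matrix}, and the vector field $y^{2n+1}\,d/dy$ has matrix $2v^{n+1}t+v^ne_{11}$. By \eqref{sn}, $s_n$ is the commutator with this vector field. So the Virasoro generators found in \cite{RS} are the vector fields on the line $\operatorname{Spec}A/\fa$ that are invariant under $y\mapsto-y$. In particular, $[s_m,s_n]=2(n-m)s_{m+n}$ holds already in $\Der A$. The class $c$ has another origin: it is the logarithmic form $dt/t$.
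\end{remark}

\section{The Gerstenhaber structure of Hochschild cohomology}\label{gerstenhaber}

Let $h_n(q)$ be the Hilbert series of $\Hy^n$ for the internal grading.

\begin{lemma}\label{H2}
The kernel of $\rho$ on $\Hy^2$ is zero if $p=0$, and has Hilbert series $q^{2p}h_0$ if $p>0$.
\end{lemma}
\begin{proof}
Put $j=(1-q^2)^{-2}$. The spaces of $0$-cochains and $1$-cochains on $P$ have series $(1+q)^2j$ and $2q^{-1}(1+q)^2j$. The $2$-cocycles are the pairs $(\alpha,\beta)$ with $d_-\alpha=0$ and $d_+\beta=[w,\alpha]$. For every $\alpha\in\Ker d_-$ such a $\beta$ exists, because $[w,\alpha]\in\Ker d_-\cap\fa$. By Lemma \ref{tate}, the $2$-cocycles have series $q^{-2}(1+q)j+q^{-3}(q+q^2)j$. Hence
\[
h_0-h_1+h_2=(1+q)^2(1-2q^{-1})j+2q^{-2}(1+q)j=\frac{2q^{-2}-1}{1-q^2}.
\]
By Proposition \ref{H1}, $h_1-h_0-(1-q^2)^{-1}$ is $0$ if $p=0$ and $q^{2p}h_0$ if $p>0$. The result follows, since $\rho(\Hy^2)=T^2$ has series $2q^{-2}/(1-q^2)$.
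\end{proof}

\begin{theorem}\label{char0}
Let $p=0$. The span of $1$, the $s_n$ and $\Hy^{\geq2}$ is a Gerstenhaber subalgebra, which $\rho$ maps isomorphically onto $G$. It has the complement $\field c$, and $c\,\Hy^{\geq1}=0$ and $[c,\Hy^\bullet]=0$.
\end{theorem}
\begin{proof}
By Theorem \ref{rho}, \eqref{rhos}, Proposition \ref{H1} and Lemma \ref{H2}, $\rho$ has image $G$ and kernel $\field c$. The span is a subalgebra by Remark \ref{intrinsic}. The kernel is an ideal for both operations, so $c\,\Hy^{\geq1}=0$ and $[c,\Hy^{\geq2}]=0$. For $n>0$, the element $[s_n,c]\in\field c$ has internal degree $2n$ and so vanishes. Finally $[s_0,c]=0$, because $s_0$ is the Euler derivation and $c$ has internal degree zero.
\end{proof}

Suppose now that $p>0$, and let $\cV=Z\ox\Lambda(\partial_\zeta,\partial_\nu)$ be the algebra of polyvector fields on the center. For $\varphi\in\Hy^n$, the iterated bracket of $\varphi$ with $n$ elements of $Z$ is an alternating multiderivation of $Z$. Hence there is a unique graded linear map $\sigma:\Hy^\bullet\to\cV$ that is the identity on $Z$ and satisfies $[\sigma\varphi,f]=\sigma[\varphi,f]$ for all $f\in Z$. A polyvector field of positive degree is determined by its brackets with functions. By induction on degrees, the Leibniz and Jacobi identities then show that $\sigma$ is a morphism of Gerstenhaber algebras.

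\begin{lemma}\label{sigma}
We have $\sigma(s_n)=0$, $\sigma(c)=-\zeta\partial_\nu$ and $\sigma(c')=-\zeta^2\partial_\zeta$. Moreover, $\Ker\rho=\zeta Z\oplus Zc\oplus Zc'\oplus Zcc'$, and $\sigma$ is injective on $\Ker\rho$.
\end{lemma}
\begin{proof}
The first equality follows from \eqref{sn}. In characteristic $p$, every derivation satisfies $\delta(m^p)=(\ad m)^{p-1}\delta(m)$. Thus $c(v^p)=(p-1)!\,z^p=-\zeta$ and $c'(t^p)=-(p-1)!=1$, while $c(t^p)=c'(v^p)=0$. This gives the other two equalities. Now $\sigma(cc')=\pm\zeta^3\partial_\zeta\partial_\nu$, so $Zcc'$ is free of rank one. It has series $q^{2p}h_0$, and by Lemma \ref{H2} it is the kernel of $\rho$ on $\Hy^2$. The other degrees are covered by Theorem \ref{rho}, Lemma \ref{low} and Proposition \ref{H1}.
\end{proof}

The kernel of $\rho$ on $\Hy^2$ lies in positive internal degrees. So there are unique classes $\varphi_1,\varphi_2\in\Hy^2$ of internal degree zero with $\rho(\varphi_1)=wu$ and $\rho(\varphi_2)=w\partial E$.

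\begin{lemma}\label{three}
We have $\sigma(\varphi_2)=0$. If $p\geq5$, then $\sigma(\varphi_1)=0$. If $p=3$, then $\sigma(\varphi_1)=\pm\zeta^2\partial_\zeta\partial_\nu$.
\end{lemma}
\begin{proof}
In $T$ we have $[\ell_1,w^pu]=-6w^{p+1}u$ and $[\ell_1,w^p\partial E]=-4w^{p+1}\partial E$. Unless $i=1$ and $p=3$, it follows that $\nu\varphi_i\in[s_1,\Hy^2]+Zcc'$. Since $\sigma(s_1)=0$, the bivector $\nu\sigma(\varphi_i)$ is divisible by $\zeta^3$, and so is $\sigma(\varphi_i)$. As $\sigma(\varphi_i)$ has internal degree zero, it vanishes.

Let $p=3$. Up to sign, $\varphi_1$ is the class of the cocycle $(w,0)$. It defines a deformation $A'$ over $\field[\varepsilon]/(\varepsilon^2)$ in which $x^2=\varepsilon w$ and $[w,x]=0$, where still $w=y^2+yx$. Let $B'$ be the commutative subalgebra generated by $w$, $x$ and $\varepsilon$. The linear map $B'[\lambda]\to A'$ given by $\lambda^kb\mapsto y^kb$ kills the ideal generated by $\lambda^2+\lambda x-w$. This ideal contains the cube $\lambda^6+\lambda^3x^3-w^3$. Thus $y^6=w^3-\varepsilon y^3wx$ in $A'$, and
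\[
[y^6,y]=0,\qquad[y^6,x]=\varepsilon xy^3wx=\varepsilon\,c'(x).
\]
Up to sign, $[\varphi_1,\nu]$ is represented by the coefficient of $\varepsilon$ in the commutator with a lift of $\nu$. So $[\varphi_1,\nu]=\pm c'$, and Lemma \ref{sigma} gives the result.
\end{proof}

Define a linear map $\kappa:G^{\geq1}\to\cV$ as follows. If $p\geq5$, then $\kappa=0$. If $p=3$, then $\kappa(w^{3k+1}u)=\nu^k\zeta^2\partial_\zeta\partial_\nu$, and $\kappa$ vanishes on the $\ell_n$ and on all other monomials of $T^{\geq2}$.

\begin{theorem}\label{charp}
Let $p>2$. Then $\Hy^\bullet(A,A)$ is isomorphic to the Gerstenhaber subalgebra
\[
\bigl\{\bigl(f(0,w^p),f(\zeta,\nu)\bigr):f\in Z\bigr\}\ \oplus\ \bigl\{(\tau,\kappa\tau):\tau\in G^{\geq1}\bigr\}\ \oplus\ \Bigl(0\times\bigl(Z\zeta\partial_\nu\oplus Z\zeta^2\partial_\zeta\oplus Z\zeta^3\partial_\zeta\partial_\nu\bigr)\Bigr)
\]
of the product $T\times\cV$.
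\end{theorem}
\begin{proof}
By Lemma \ref{sigma}, the morphism $(\rho,\sigma)$ is injective, and its image is as stated except possibly in degree $2$. In that degree we must compute $\sigma$ on one $\rho$-preimage of each of $w^nu$ and $w^n\partial E$. These have internal degree $2n-2$, while all internal degrees in $\cV$ are multiples of $2p$. So $\sigma$ kills homogeneous preimages unless $n=kp+1$. In that case we use $\nu^k\varphi_1$ and $\nu^k\varphi_2$ and apply Lemma \ref{three}. The sign for $p=3$ is absorbed by the automorphism $u\mapsto-u$ of $T$.
\end{proof}

Theorems \ref{char0} and \ref{charp} together prove Theorem \ref{A}.

\section{Hochschild cohomology spaces as $\Hy^1(A,A)$-Lie modules}\label{modules}

From here until the end of Section \ref{formality} we assume $p=0$. Let $V^+_{\alpha,\beta}$ be the module with basis $\{\mathsf v_n\}_{n\geq0}$ on which $c$ acts by zero and $\frac12s_m\cdot\mathsf v_n=(n+\alpha m+\beta)\mathsf v_{n+m}$. In \cite{RS}, such intermediate series modules are found as submodules and quotients of $\Hy^n$. We can now decide when the resulting extensions split.

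\begin{corollary}
Let $k\geq1$. Then $\Hy^{2k}\cong V^+_{-2k,-k}\oplus V^+_{1-2k,-k}$, whereas $\Hy^{2k+1}$ is a nonsplit extension of $V^+_{-2k-1,-k-1}$ by the submodule $V^+_{-2k,-k}$.
\end{corollary}
\begin{proof}
In $T$ we have $[\ell_m,E]=0$ and
\begin{align*}
[\ell_m,w^nu^k]&=2(n-2km-k)\,w^{n+m}u^k,\\
[\ell_m,w^nu^k\partial]&=2\bigl(n-(2k+1)m-k-1\bigr)w^{n+m}u^k\partial-m(2m+1)\,w^{n+m-1}u^kE.
\end{align*}
These formulas hold for all $k\geq0$, and they give the direct sum and the extension. A splitting of the latter commutes with $s_0$, so it has the form $\mathsf v_n\mapsto w^nu^k\partial+\gamma_nw^{n-1}u^kE$ with $\gamma_0=0$. Linearity over $s_m$ means that
\[
2\bigl(n-(2k+1)m-k-1\bigr)\gamma_{n+m}=2(n-1-2km-k)\gamma_n-m(2m+1).
\]
The cases $(n,m)=(0,1)$ and $(1,1)$ give $\gamma_2=3/(3k+2)$. The case $(0,2)$ gives $\gamma_2=5/(5k+3)$, a contradiction.
\end{proof}

\section{The Hochschild complex as a dg Lie algebra}\label{formality}

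We first replace the Hochschild complex by a complex of polyvector fields, and then we find a small formal model of the latter. The shift $[1]$ is left implicit. The superscript $\ev$ denotes the part of even internal degree.

Let $S=\field[v,z]\ox\Lambda(x,y)$ be the free graded commutative algebra on generators of internal degrees $2,2,1,1$. In this section the letters $v,z,x,y$ denote these generators. The polyvector fields of $S$ form the algebra
\[
\cP=\field[v,z,a,b]\ox\Lambda(v^*,z^*,x,y).
\]
Here $v^*,z^*,a,b$ have cohomological degree one and are, up to sign, the partial derivatives with respect to $v,z,x,y$. Koszul signs are governed by the sum of the cohomological and internal degrees. We choose the signs of the generators so that
\[
[v^*,v]=[z^*,z]=[x,a]=[y,b]=1.
\]
Forgetting the gradings, $\cP$ is then the usual Schouten algebra of the affine space with coordinates $v,z,a,b$, and $v^*,z^*,x,y$ are its coordinate vector fields. Consider the element
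\[
\pi=zab+vb^2+z\,(a\,xv^*-b\,xz^*-z\,z^*v^*),
\]
which has cohomological degree $2$ and internal degree $0$.

In $\cP[a^{-1}]$ we change coordinates to $v,a,b$ and $h=za+vb$. The new coordinate vector fields are
\[
\theta_v=v^*-\frac ba z^*,\qquad\theta_a=x-\frac za z^*,\qquad\theta_b=y-\frac va z^*,\qquad\theta_h=\frac1az^*.
\]
Put $\vartheta=\theta_b-v\theta_h$ and $\nabla=[\theta_a\theta_v\vartheta,-]$. This is a derivation of both the product and the bracket, and it preserves both degrees. It kills $\theta_a,\theta_b,\theta_h$, and
\begin{equation}\label{nabla}
\nabla a=\theta_v\vartheta,\quad\nabla v=-\theta_a\vartheta,\quad\nabla b=\theta_a\theta_v,\quad\nabla h=-v\theta_a\theta_v,\quad\nabla\theta_v=\theta_a\theta_v\theta_h.
\end{equation}
It raises the number of $\theta$'s by two, so it is nilpotent and $\Psi=\exp\nabla$ is an automorphism of $\cP[a^{-1}]$.

\begin{lemma}\label{morse}
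We have $\pi=\Psi(bh)$. In particular, $[\pi,\pi]=0$.
\end{lemma}
\begin{proof}
By \eqref{nabla}, $\Psi(bh)=(b+\theta_a\theta_v)(h-v\theta_a\theta_v)=bh+za\,\theta_a\theta_v$, and this equals $\pi$.
\end{proof}

We shall use the formality theorem in the following form. For a free graded commutative algebra $S$ on finitely many generators, there is an $L_\infty$-quasi-isomorphism $\cU=(\cU_n)_{n\geq1}$ from the polyvector fields of $S$ to its Hochschild complex. The map $\cU_1$ is the Hochschild--Kostant--Rosenberg map. Each $\cU_n$ is given by universal graph formulas, and hence preserves any grading for which the generators are homogeneous. The theorem is due to Kontsevich \cite{K}. See \cite{CF} for graded algebras, and \cite{D1,D2} for graph formulas with rational coefficients.

\begin{proposition}\label{poisson}
There is an $L_\infty$-quasi-isomorphism $(\cP^{\ev},[\pi,-])\to C^\bullet(A,A)$ that preserves the internal degree.
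\end{proposition}
\begin{proof}
Give $x,y,z,v$ the \emph{weights} $1,2,2,3$. Every term of $\pi$ then has weight $-1$. Since weights in $S$ are nonnegative, the series $\sum_{n\geq1}\cU_n(\pi,\dots,\pi)/n!$ is finite on any two arguments. Adding it to the product of $S$ gives an associative product $*$. This product preserves the internal degree and has the form
\[
f*g=fg+\cU_1(\pi)(f,g)+\text{terms of lower weight}.
\]
Left and right $*$-multiplication by $1$ are both unipotent and idempotent, so $1$ is a unit.

In internal degree $2$ the only monomial of weight at most $2$ is $z$, and in internal degree $3$ the only one of weight at most $3$ is $xz$. Reading off the terms of $\pi$, we get
\begin{gather*}
x*x=0,\qquad x*y+y*x=\lambda_1z,\qquad y*y=\lambda_2v+\mu z,\\
x*z=z*x=xz,\qquad v*x-x*v=\lambda_3xz,
\end{gather*}
for scalars $\mu$ and $\lambda_i$ with $\lambda_1\lambda_2\lambda_3\neq0$. Hence $y*y*x-x*y*y=\lambda_2\lambda_3xz$ and $x*y*x=\lambda_1xz$. After rescaling $x$, the relations of $A$ hold. By induction on weight, $x$ and $y$ generate $(S,*)$. The Hilbert series agree, so $(S,*)\cong A$.

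Let $\widehat C$ be the space of cochains on $S$ that raise the weight by a bounded amount. Twisting $\cU$ by $\pi$ gives an $L_\infty$-morphism from $(\cP,[\pi,-])$ to $\widehat C$, where $\widehat C$ has the Hochschild differential of $*$. In each cohomological degree the weight filtrations on both sides are exhaustive and complete. The linear term induces the Hochschild--Kostant--Rosenberg map on the associated graded complexes, so it is a quasi-isomorphism. On even cochains no Koszul signs occur. Thus $\widehat C^{\ev}$ is a dg Lie subalgebra of the ordinary complex $C^\bullet(A,A)$.

It remains to see that this inclusion is a quasi-isomorphism. The Rees algebra $\mathcal R$ of the weight filtration is a connected graded algebra, free over $\field[\hbar]$, with $\mathcal R/\hbar\mathcal R=S$. So $\mathcal R\ox_{\field[\hbar]}\mathcal R^{\mathrm{op}}$ is noetherian, and the bar resolution of $\mathcal R$ over $\field[\hbar]$ is homotopy equivalent, through homogeneous maps, to a resolution by finitely generated free bimodules. Setting $\hbar=1$ gives a filtered homotopy equivalence between the bar resolution of $A$ and a resolution on which every cochain is bounded. Hence bounded cochains compute $\Hy^\bullet(A,A)$. Finally, this cohomology is even by Theorem \ref{char0}.
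\end{proof}

We now build the model. Embed $T$ in $\cP[a^{-1}]$ as a Gerstenhaber subalgebra by
\[
w\mapsto v,\qquad u\mapsto a^2,\qquad\partial\mapsto\theta_v,\qquad E\mapsto-a\theta_a.
\]
Let $I\subset T$ be the ideal generated by $u$ and $E$. It is also a Lie ideal, and it contains $T^{\geq2}$. Put
\[
M=\theta_b\theta_h,\qquad N=h\theta_h-b\theta_b,\qquad d_0=[bh,-].
\]
All products and brackets among $M$ and $N$ vanish, as do their brackets with $T$. Also $d_0T=0$, $d_0M=-N$ and $d_0N=0$. Define $\tilde\ell_n=\ell_n+v^nN$ and
\[
K=\field\oplus\langle\tilde\ell_n:n\geq0\rangle\oplus T^{\geq2}\oplus IN\oplus IM.
\]

\begin{lemma}\label{model}
The space $K$ is a dg Lie subalgebra of $(\cP[a^{-1}],d_0)$, and the inclusion is injective on cohomology. Setting $M=N=0$ defines a quasi-isomorphism of dg Lie algebras $K\to G$.
\end{lemma}
\begin{proof}
We have $[\tilde\ell_m,\tilde\ell_n]=2(n-m)\tilde\ell_{m+n}$. For $\tau\in T^{\geq2}$ we have $[\tilde\ell_n,\tau]=[\ell_n,\tau]\pm[v^n,\tau]N$, with $[v^n,\tau]\in I$. The space $IN\oplus IM$ is an acyclic dg Lie ideal of $T\oplus TN\oplus TM$. So $K$ is a subalgebra and $K\to G$ is a quasi-isomorphism.

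The differential $d_0$ is the Koszul differential $\theta_b\mapsto-h$, $\theta_h\mapsto-b$. The cohomology of $\cP[a^{-1}]$ is therefore $\field[v,a^{\pm1}]\ox\Lambda(\theta_v,\theta_a)$, and $G$ embeds in it.
\end{proof}

The main point is that $\Psi(K)$ has no poles along $a=0$.

\begin{proposition}\label{regular}
We have $\Psi(K)\subset\cP^{\ev}$.
\end{proposition}
\begin{proof}
All elements of $K$ are even, so we only need to show that $\Psi(K)\subset\cP$. Let $Q$ be the subalgebra generated by $v,a,b,h$ and the four $\theta$'s. It contains $T$ and is stable under $\Psi$. Since $(z^*)^2=0$, we have $Q\subset\cP+a^{-1}z^*\cP$, and so
\begin{equation}\label{pole}
aQ\subset\cP.
\end{equation}

\emph{The summand $T^{\geq2}=uT\oplus\field[w]\partial E$.} By \eqref{nabla}, $\Psi(a)-a$ is a multiple of $\theta_v$ and so has square zero. Hence $\Psi(a^2)\in aQ$ and $\Psi(uT)\subset aQ$. The elements $g(v)\,a\theta_a\theta_v$ are killed by $\nabla$ and also lie in $aQ$. Now apply \eqref{pole}.

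\emph{The summands $IM$ and $IN$.} The space $\nabla T$ lies in the ideal generated by $\theta_b$ and $\theta_h$. So $\Psi$ fixes $IM$ pointwise, and $IM\subset aQ\subset\cP$. By Lemma \ref{morse}, $\Psi(IN)=\Psi(d_0(IM))=[\pi,IM]\subset\cP$.

\emph{The elements $\tilde\ell_n$.} From \eqref{nabla} we compute
\begin{align*}
\nabla\ell_n&=v^n\theta_a\theta_v\vartheta+2v^{n+1}\theta_a\theta_v\theta_h,\\
\nabla(v^nN)&=-nv^{n-1}\theta_a\vartheta N-v^n\theta_a\theta_v(\theta_b+v\theta_h).
\end{align*}
Since $\vartheta N=(h-vb)M$, the sum is $\nabla\tilde\ell_n=-nv^{n-1}(h-vb)\theta_aM$. This element is killed by $\nabla$, because $\nabla v$, $\nabla b$ and $\nabla h$ are multiples of $\theta_a$. In the original variables, the poles of $2v^{n+1}\theta_v$ and $v^nN$ cancel, and we find
\begin{equation}\label{lift}
\Psi(\tilde\ell_n)=v^n\bigl(2vv^*+(2n+2)zz^*-(2n+1)ax-by\bigr)-nv^{n-1}z\,xyz^*.
\end{equation}
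This lies in $\cP$.
\end{proof}

The class $c$ is still missing. It is supplied by the modular vector field of $\pi$. Let
\[
\Delta=\frac{\partial^2}{\partial v\,\partial v^*}+\frac{\partial^2}{\partial z\,\partial z^*}+\frac{\partial^2}{\partial a\,\partial x}+\frac{\partial^2}{\partial b\,\partial y}
\]
be the divergence operator, taken with left derivatives. It preserves the internal degree, lowers the cohomological degree by one, and is an odd derivation of the Schouten bracket \cite{Ko}. Direct computation gives $\Delta\pi=bx-zv^*$.

\begin{theorem}\label{formal}
The dg Lie algebra $C^\bullet(A,A)$ is $L_\infty$-quasi-isomorphic to $G\oplus\field c$.
\end{theorem}
\begin{proof}
Let $K\times\field c$ be the product of $K$ with the abelian Lie algebra spanned by a cocycle $c$ of cohomological degree $1$ and internal degree $0$. By Lemma \ref{morse} and Proposition \ref{regular}, $\Psi:K\to(\cP^{\ev},[\pi,-])$ is a morphism of dg Lie algebras. We extend it to an $L_\infty$-morphism $\Phi$ on $K\times\field c$ by
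\[
\Phi_1(\varphi)=\Psi\varphi,\qquad\Phi_1(c)=\Delta\pi,\qquad\Phi_2(c,\varphi)=\pm\Delta\Psi\varphi\qquad(\varphi\in K),
\]
with all other components zero; the sign depends only on the convention for $L_\infty$-morphisms. The equations in which $c$ occurs more than once are trivial by antisymmetry. Those in which it occurs once are the identities
\begin{gather*}
[\pi,\Delta\pi]=0,\qquad[\Delta\pi,\psi]=\Delta[\pi,\psi]+[\pi,\Delta\psi],\\
\Delta[\psi,\psi']=[\Delta\psi,\psi']+(-1)^{|\psi|-1}[\psi,\Delta\psi'],
\end{gather*}
for $\psi,\psi'\in\Psi(K)$. They all hold because $\Delta$ is a derivation of the bracket and $[\pi,\pi]=0$.

By Lemma \ref{model}, $\Psi$ is injective on cohomology, even after inverting $a$. In cohomological degree $1$ and internal degree $0$ the complex $\cP$ has no nonzero coboundaries, and by \eqref{lift} the cocycles $\Psi(\tilde\ell_0)$ and $\Delta\pi$ are linearly independent. So $\Phi_1$ is injective on cohomology. By Proposition \ref{poisson} and Theorem \ref{char0}, the cohomologies of the source and the target have the same finite dimension in each bidegree. Thus $\Phi$ is an $L_\infty$-quasi-isomorphism, and we obtain the chain of $L_\infty$-quasi-isomorphisms
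\[
G\oplus\field c\longleftarrow K\times\field c\longrightarrow(\cP^{\ev},[\pi,-])\longrightarrow C^\bullet(A,A).\qedhere
\]
\end{proof}

This proves Theorem \ref{B}.

\begin{corollary}\label{deformations}
The equivalence classes of formal deformations of $A$ over $\field[[\hbar]]$ are in bijection with the pairs
\[
\Bigl(wf\,\bigl(\tfrac{d}{dw}\bigr)^{\ox2},\ g\,\tfrac d{dw}\Bigr),\qquad f,g\in\hbar\,\field[w][[\hbar]],\quad f=0\ \text{ or }\ g=0,
\]
of tensor fields on the line, up to the changes of coordinate $w\mapsto w+\hbar\phi$ with $\phi\in w\,\field[w][[\hbar]]$. A class $f_1u+g_1\partial E\in\Hy^2$ is tangent to a formal deformation if and only if $f_1=0$ or $g_1=0$.
\end{corollary}
\begin{proof}
An $L_\infty$-quasi-isomorphism induces a bijection on gauge classes of Maurer--Cartan elements \cite[Section 4]{K}, so we may work in $G\oplus\field c$. For $\gamma=fu+g\partial E$ we have
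\[
[\gamma,\gamma]=-2\,(2fg\,u\partial+f'g\,uE).
\]
As $\field[w][[\hbar]]$ is a domain, this vanishes exactly when $f=0$ or $g=0$. The class $c$ acts trivially. The remaining infinitesimal gauge transformations are $\xi\partial+(\xi'-\xi/2w)E$ with $\xi\in\hbar w\,\field[w][[\hbar]]$. They act by
\[
wf\mapsto\xi\,(wf)'-2\xi'wf,\qquad g\mapsto\xi g'-\xi'g,
\]
which are the Lie derivatives of the two tensor fields along $\xi\,d/dw$. Exponentiating gives the stated changes of coordinate.
\end{proof}

\section{The Hochschild complex as a dg associative algebra}\label{massey}

We return to an arbitrary characteristic $p\neq2$. By Theorem \ref{char0} and Lemma \ref{sigma}, $cs_0=0=s_0^2$ in $\Hy^2$. The triple Massey product $\langle c,s_0,s_0\rangle$ is therefore defined. We study it through upper triangular representations, following an idea of Dwyer \cite{Dw}.

\begin{theorem}
The Massey product $\langle c,s_0,s_0\rangle\subset\Hy^2$ does not contain zero.
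\end{theorem}
\begin{proof}
If it does, there are linear maps $\alpha,\beta,\gamma:A\to A$ such that
\[
\begin{pmatrix}\mathrm{id}&c&\alpha&\gamma\\0&\mathrm{id}&s_0&\beta\\0&0&\mathrm{id}&s_0\\0&0&0&\mathrm{id}\end{pmatrix}:A\longrightarrow M_4(A)
\]
is multiplicative. Indeed, multiplicativity says that the coboundaries of $\alpha,\beta,\gamma$ are the negatives of $c\smile s_0$, $s_0\smile s_0$ and $c\smile\beta+\alpha\smile s_0$. We may replace $\alpha,\beta,\gamma$ by their components of internal degree zero. Then
\[
x\mapsto x\mathsf P+y\mathsf Q,\qquad y\mapsto x\mathsf R+y\mathsf S
\]
for upper triangular scalar matrices $\mathsf P,\mathsf Q,\mathsf R,\mathsf S$. The matrices $\mathsf P$ and $\mathsf S$ are unipotent with superdiagonal $(0,1,1)$, and $\mathsf R$ is nilpotent with superdiagonal $(1,0,0)$.

The coefficient of $xy$ in the relation $x^2=0$ gives $\mathsf{PQ}=0$, so $\mathsf Q=0$. The coefficients of $xy^2$ and $xyx$ in the cubic relation then give
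\[
\mathsf S^2\mathsf P=\mathsf{PS}^2,\qquad\mathsf{RSP}+\mathsf S^2\mathsf P-\mathsf{PSR}-\mathsf{PSP}=0.
\]
Since $p\neq2$, the unipotent matrix $\mathsf S$ is a polynomial in $\mathsf S^2$, so it commutes with $\mathsf P$. Put $\mathsf N=\mathsf{SP}-1$, which is nilpotent with superdiagonal $(0,2,2)$. The second equation reads $[\mathsf R,\mathsf N]=(\mathsf P-\mathsf S)\mathsf{SP}$, and the right hand side commutes with $\mathsf N$. So $[[\mathsf R,\mathsf N],\mathsf N]=0$. But the $(1,4)$ entry of this matrix is $\mathsf R_{12}\mathsf N_{23}\mathsf N_{34}=4\neq0$.
\end{proof}

In a formal dg algebra every triple Massey product that is defined contains zero. This proves Theorem \ref{C}.

\end{document}
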